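\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{thr}{Theorem}
\newtheorem{lem}[thr]{Lemma}
\newtheorem{prop}[thr]{Proposition}
\newtheorem{cor}[thr]{Corollary}
\newtheorem{claim}[thr]{Claim}
\theoremstyle{remark}
\newtheorem{remr}[thr]{Remark}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\xc{\operatorname{xc}}
\def\rkp{\operatorname{rank}_+}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{frontmatter}

\title{Square-root extensions of four-dimensional lattice polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a four-dimensional polytope with $n$ vertices whose coordinates are integers bounded by a polynomial in $n$. We prove that $P$ is a projection of a polytope with $n^{1/2+o(1)}$ facets, and the exponent $1/2$ is optimal. For these polytopes, this confirms a conjecture of Kwan, Sauermann and Zhao up to the factor $n^{o(1)}$. The same number of facets suffices to approximate an arbitrary four-dimensional polytope with $n$ vertices to any inverse polynomial accuracy.
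\end{abstract}

\end{frontmatter}

\section{Introduction}

A linear program can often be shortened by introducing new variables. This effect is measured by the \textit{extension complexity} $\xc(P)$ of a polytope $P$, the least number of facets of a polytope that projects onto $P$. For example, the regular $n$-gon has extension complexity $O(\log n)$, see~\cite{BN,FRT}. We ask how much can be saved when a polytope has small dimension but no symmetry.

The question has an equivalent form for matrices. The \textit{nonnegative rank} $\rkp(M)$ is the least inner dimension of a factorization of $M$ into two nonnegative matrices. A \textit{slack matrix} of $P$ has a row for each vertex and a column for each facet, and it records the slacks of the facet inequalities at the vertices. Its rank is $\dim P+1$, and Yannakakis~\cite{Yan} proved that its nonnegative rank is $\xc(P)$.

\section{Our results}

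A polytope with $n$ vertices has extension complexity at most $n$, and generic ones require $\Omega(\sqrt n)$, see~\cite{FRT,Pad}. Kwan, Sauermann and Zhao~\cite{KSZ} proposed the conjecture that $O(\sqrt n)$ is enough in every fixed dimension. They proved it for random polytopes in a ball or on a sphere, and for polygons inscribed in a circle. For arbitrary polygons, Shitov~\cite{ShSub} obtained the bound $O(n^{2/3})$, and Black, Hertrich, Kober and Loho~\cite{BHKL} obtained $O(\sqrt n)$ for the weaker notion of virtual extension complexity.

The argument of~\cite{KSZ} for random polytopes needs evenly distributed vertices and small facets. Four-dimensional polytopes can be far from this picture, since they may have quadratically many facets and an edge between every two vertices. Our result makes no assumption on the shape of a polytope or on its combinatorial type.

\begin{thr}\label{thrpoly}
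For every $\eps>0$ there is a constant $C$ with the following property. Let $P\subset[-R,R]^d$ be a $d$-dimensional polytope with integer vertices, where $d\leqslant4$. If $P$ has $n$ vertices or $n$ facets, then $\xc(P)\leqslant CR^{\eps}\sqrt n$.
\end{thr}

\begin{remr}
There are $n$-gons with vertices in an $O(n)\times O(n^2)$ integer grid and extension complexity $\Omega(\sqrt{n/\log n})$, see~\cite{FRT}. Passing to a pyramid does not decrease the extension complexity. Hence, for any fixed $a>2$, the largest extension complexity of a four-dimensional polytope with $n$ integer vertices in $[-n^a,n^a]^4$ is $n^{1/2+o(1)}$.
\end{remr}

Integrality serves only to keep the nonzero slacks away from zero. The general statement concerns real matrices.

\begin{thr}\label{thrmat}
For every $\eps>0$ there is a constant $C$ with the following property. Let $M$ be a matrix with $n$ rows, rank at most five and entries in $[0,1]$, and let $0<\delta\leqslant1$. If every column has at most $k$ entries in the open interval $(0,\delta)$, then $\rkp(M)\leqslant C\delta^{-\eps}(\sqrt n+k)$.
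\end{thr}

The term $\sqrt n$ is necessary already in rank three. Indeed, the matrix with entries $(\alpha_i-\alpha_j)^2$ has nonnegative rank at least $2\sqrt n-2$ when the $\alpha_i$ are algebraically independent~\cite{ShEDM}, and one can take them nearly equally spaced in $[0,1]$.

Theorem~\ref{thrpoly} follows from Theorem~\ref{thrmat} with $k=0$. To see this, choose $d$ affinely independent vertices on each facet. The slack of a vertex can be taken to be the absolute value of the determinant with rows $(1,v)$, where $v$ runs over this vertex and the $d$ chosen ones. This is an integer not exceeding $120R^4$. We divide by $120R^4$ and apply the theorem to the resulting matrix or to its transpose. Another consequence holds without any condition on the coordinates.

\begin{cor}\label{corappr}
Let $P\subset\R^4$ be a four-dimensional polytope with $n$ vertices and with centroid at the origin. For all $\eps>0$ and $0<\delta\leqslant1$, there is a polytope $Q$ with $P\subset Q\subset(1+\delta)P$ and $\xc(Q)=O_\eps(\delta^{-\eps}\sqrt n)$.
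\end{cor}

\begin{proof}
Let $v_i$ be the vertices and $\ip{a_j}{z}\leqslant1$ the facet inequalities of $P$. Since $-P\subset4P$, the numbers $1+\delta-\ip{a_j}{v_i}$ lie in $[\delta,6]$. By Theorem~\ref{thrmat}, they equal $\ip{U_i}{V_j}$ for nonnegative vectors of length $r=O_\eps(\delta^{-\eps}\sqrt n)$. We may assume that no coordinate vanishes in all the $V_j$. Then the conditions $\lambda\geqslant0$ and $1+\delta-\ip{a_j}{z}=\ip{\lambda}{V_j}$ define a polytope with at most $r$ facets, and its projection to $z$ is the desired $Q$.
\end{proof}

The rest of the paper proves Theorem~\ref{thrmat}. We cut the matrix into a few submatrices, in each of which the small entries are confined to diagonal blocks. Section~\ref{sectech} shows that it suffices to find such a cut for two compact sets in $\R^5$, with no uniformity in these sets. The cut is constructed in Section~\ref{secpr}, which is the only place where the number five matters.

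\section{Our technique}\label{sectech}

Logarithms are binary. A \textit{pair} consists of bounded sets $X,Y\subset\R^5$ such that $\ip xy\geqslant0$ for all $x\in X$ and $y\in Y$. We call these numbers the \textit{entries} of the pair. A matrix is \textit{admissible} if it has rank at most five and entries in $[0,1]$. Every such matrix is represented by a pair in $[-1,1]^5$. Indeed, choose among its rows a basis of the row space of maximal volume. By Cramer's rule, every row has coordinates in $[-1,1]$ in this basis, and a column is represented by its entries in the basis rows.

A \textit{layer} is a finite family of nonempty rectangles $X_i\times Y_i\subset X\times Y$, called \textit{blocks}, in which the $X_i$ are pairwise disjoint and the $Y_i$ are pairwise disjoint. (These are the blocky matrices of~\cite{HHH}.) The \textit{height} of a layer is the supremum of the entries in its blocks.

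We also use deterministic communication protocols, see~\cite{KN}. Such a protocol is a finite full binary tree. Each inner node belongs to one of two players, who hold $x$ and $y$, respectively, and the owner chooses the next bit as a function of the input held. The inputs leading to a given leaf form a rectangle, possibly empty.

Fix $\eps\in(0,1)$. A \textit{scheme of quality $A$} is a finite prefix-free set of binary words $w$, together with layers $L_w$, such that
\begin{itemize}
\item[(i)] the height of $L_w$ is at most $2^{-(|w|+A)/\eps}$;
\item[(ii)] the entries that lie in no block are bounded away from zero.
\end{itemize}
The scheme is \textit{deterministic} if the words are the leaves of a protocol and each $L_w$ lies in the rectangle of $w$. A pair is \textit{weakly good} if it has schemes of every quality, and \textit{good} if it has deterministic schemes of every quality. Both properties pass to subsets. They are also preserved if the vectors are multiplied by positive factors bounded away from zero and infinity.

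\begin{lem}\label{lemstab}
Let a compact pair $(X,Y)$ have a scheme of quality $A+1$. Then there are $\rho,c>0$ such that every pair contained in the $\rho$-neighbourhoods of $X$ and $Y$ has a scheme of quality $A$ with the same words, no more blocks, and all uncovered entries at least $c$. It is deterministic if the given scheme is.
\end{lem}

\begin{proof}
Treat each vector as a nearest vector of $X$ or $Y$. The entries change by $O(\rho)$, and there are only finitely many words.
\end{proof}

\begin{lem}\label{lemglue}
Let $(X,Y)$ be a compact pair and $Y_1,Y_2,\ldots$ compact subsets of $Y$. Assume that every $(X,Y_i)$ is good, and that $(X,Y')$ is good for every compact $Y'\subset Y$ disjoint from all the $Y_i$. Then $(X,Y)$ is good. The same holds for weakly good pairs, and with the roles of $X$ and $Y$ exchanged.
\end{lem}

\begin{proof}
By Lemma~\ref{lemstab}, the set $Y_i$ has an open neighbourhood $V_i$ in $Y$ such that $(X,V_i)$ has a scheme of quality $A+i+1$. The set $Y_0=Y\setminus\bigcup_{i\geqslant1}V_i$ is compact, so it has such a neighbourhood $V_0$ as well. Finitely many of $V_0,V_1,\ldots$ cover $Y$. The holder of $y$ announces the first of them containing $y$ by the word $1^i0$, and the corresponding scheme is used after that.
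\end{proof}

\begin{lem}\label{lemunif}
If every compact pair is weakly good, then there are $B,c>0$ such that every admissible matrix has a scheme of quality one with words of length at most $B$, at most $B$ blocks in each layer, and all uncovered entries at least $c$. If every compact pair is good, the scheme can be taken deterministic.
\end{lem}

\begin{proof}
The pairs of nonempty compact subsets of $[-1,1]^5$ form a compact space in the Hausdorff metric. Cover it by finitely many neighbourhoods provided by Lemma~\ref{lemstab}.
\end{proof}

For these schemes we write $\tau_w=2^{-(|w|+1)/\eps}$. After decreasing $c$, we have $c\leqslant\tau_w\leqslant1/2$, and Kraft's inequality gives $\sum_w\tau_w^\eps\leqslant1$. We now apply the schemes recursively inside their own blocks.

\begin{lem}\label{lemweak}
Assume that every compact pair is weakly good, and let $0<\delta\leqslant1/c$. The entries less than $c\delta$ of any admissible matrix can be covered by at most $(c\delta)^{-\eps}$ layers of height at most $\delta$.
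\end{lem}

\begin{proof}
If $\delta\geqslant1$, one block suffices. For $\delta<1$ we use induction on $\lceil\log(1/\delta)\rceil$. The entries in question lie in the blocks of the scheme from Lemma~\ref{lemunif}. Divide each block of $L_w$ by $\tau_w$ and apply the induction hypothesis with $\delta/\tau_w$. The $j$th layers obtained in the different blocks of $L_w$ form a single layer. So we use at most $\sum_w(c\delta/\tau_w)^{-\eps}\leqslant(c\delta)^{-\eps}$ layers.
\end{proof}

\begin{lem}\label{lemflat}
If a matrix has rank at most five and entries in $[a\tau,\tau]$, where $a,\tau>0$, then its nonnegative rank is bounded in terms of $a$.
\end{lem}

\begin{proof}
Assume $\tau=1$ and represent the matrix by a pair in $[-1,1]^5$. Each $x$ is a convex combination of points of the grid $(a/5)\mathbb{Z}^5$ that differ from it by at most $a/5$ in every coordinate. These points have nonnegative inner products with all $y$, and their total number is bounded in terms of $a$.
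\end{proof}

The last step of the next proof lets many blocks share the same rank-one terms. This device comes from~\cite{ShSub,KSZ}.

\begin{prop}\label{propred}
If every compact pair is good for every $\eps\in(0,1)$, then Theorem~\ref{thrmat} holds.
\end{prop}

\begin{proof}
The implied constants below depend on $\eps$ only. We first describe a protocol for $M$. It proceeds in rounds, and both players write one bit in each round. Each player keeps a current \textit{node} $v$, which is a submatrix $M_v$ with an upper bound $\tau_v$ on its entries. The initial node is $(M,1)$.

At a node $v$, a player follows the deterministic scheme of Lemma~\ref{lemunif} for $M_v/\tau_v$, one step per round. The player writes zero when it is not his turn in that scheme, and he reads the bit of the party whose turn it is. On reaching a leaf $w$, he moves to the block of $L_w$ that contains his input, with the new bound $\tau_v\tau_w$. If there is no such block, he moves to a dummy node with this bound. There are two dummy nodes, one without columns and one without rows. A node is \textit{terminal} if it is a dummy node or if its bound is less than $\delta$, and a player at a terminal node writes zeros. These rules make sense even when the players are at different nodes.

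A stage of $b$ rounds multiplies the bound by less than $2^{-b/\eps}$. Hence both players reach terminal nodes within $\eps\log(1/\delta)+B+1$ rounds. The transcripts partition $M$ into $O(\delta^{-2\eps})$ rectangles, and we fix one of them.

The nodes visited by its rows and columns form a tree of depth at most $h=\lceil\log(1/\delta)\rceil+1$, in which every node has at most $B+2$ children. Let $X_v$ and $Y_v$ be the rows and columns that visit $v$. The entries of $X_v\times Y_v$ are at most $\tau_v$. If a row and a column go from $v$ to different children, then their entry is uncovered in the scheme for $v$, so it is at least $c\tau_v$.

Cut every branch at the first node that is terminal or has at most $\sqrt n$ rows. Fewer than $\sqrt n$ inner nodes remain at each depth, so there are $O(h\sqrt n)$ leaves. For each leaf $v$, the submatrix $X_v\times Y_v$ has at most $\sqrt n+5k$ nonzero rows. Indeed, if $\tau_v<\delta$, then each of its columns has at most $k$ nonzero entries, and at most five columns span the others. Number these nonzero rows by $1,2,\ldots$, and give the remaining rows of $X_v$ the number zero.

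Choose a constant $j$ with $2^jc\geqslant2$, and index the children of every node. Colour each leaf by its depth and by the last $j$ indices on the path to it (all of them, if the path is shorter). There are $O(h)$ colours. If distinct leaves $u,v$ have the same colour, then their lowest common ancestor $z$ is more than $j$ levels above them, so
\begin{equation}\label{eqmargin}
\tau_v\leqslant c\tau_z/2.
\end{equation}

Fix a colour, and let $X^*$ be the set of rows in the leaves of this colour. Take $x\in X^*$ and a leaf $v$. If $v$ has the chosen colour and $X_v$ contains a row with the same positive number as $x$, we denote this row by $x^v$. Otherwise we put $x^v=0$. Define
$$T(x,y)=\ip{x^v}{y}\qquad\text{for }x\in X^*,\ y\in Y_v.$$
The matrix $T$ is nonnegative, and its row $x$ depends only on the number of $x$. Therefore $\rkp(T)\leqslant\sqrt n+5k$.

The difference $M-T$ vanishes on $(X^*\cap X_v)\times Y_v$ for every leaf $v$. The rest of $X^*\times Y_v$ splits into $O(h)$ rectangles $(X^*\cap X_{z'})\times Y_v$, where $z'$ is off the path to $v$ and its parent $z$ is on this path. On such a rectangle, $M-T$ equals $\ip{x-x^v}{y}$. It has rank at most five, and its entries lie in $[c\tau_z/2,\tau_z]$ by~\eqref{eqmargin}. Lemma~\ref{lemflat} shows that $M-T$ has nonnegative rank $O(h^2\sqrt n)$ on the rows $X^*$.

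Summing over the colours and transcripts, we get $\rkp(M)=O(\delta^{-2\eps}h^3(\sqrt n+k))=O(\delta^{-3\eps}(\sqrt n+k))$. Since $\eps$ is arbitrary, this suffices.
\end{proof}

\section{The proof}\label{secpr}

It remains to show that every compact pair is good. Our schemes will come from the following structure. A \textit{list system} with parameters $(N,q,\tau)$, where $N,q\geqslant4$, partitions each of $X$ and $Y$ into at most $N$ \textit{cells}, and it gives every vector a list of at most $q$ cells of the opposite set. An entry $\ip xy$ is \textit{listed} if the cell of one of its vectors is on the list of the other. We require the listed entries to be at most $\tau$ and the unlisted ones to be bounded away from zero.

\begin{claim}\label{clalist}
The listed entries can be covered by $2q$ layers of height at most $\tau$. Also, there is a protocol of $O(\log q+\log\log N)$ bits such that, within the rectangle of each leaf, every list has at most one relevant cell.
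\end{claim}

\begin{proof}
For each $j\leqslant q$, take the blocks formed by a cell of $X$ and those $y$ that list it in position $j$. They form a layer, and the lists of the vectors $x$ give $q$ more layers.

For the second assertion we use the standard fingerprinting by primes~\cite{KN}. Number the cells by $1,\ldots,N$. The product of the differences of the numbers on a list has at most $q^2\log N$ prime divisors. So the owner of the list can announce, with $O(\log q+\log\log N)$ bits, a prime modulo which these numbers are distinct. The other player announces the residue of his own cell. Then they exchange roles.
\end{proof}

We call the remaining cell of a list its \textit{candidate}. If only one of the players has lists, then the candidates define a single layer that covers all listed entries of a leaf.

A \textit{zero} of $y\in Y$ is a vector $x\in X$ with $\ip xy=0$, and the zeros of $x$ are defined in the same way. We first treat the vectors with few zeros.

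\begin{claim}\label{claseg}
Let $(X,Y)$ be a compact pair in which $X$ is convex and lies in an affine hyperplane missing the origin. If the zeros of each $y\in Y$ are collinear, then $(X,Y)$ is good.
\end{claim}

\begin{proof}
Let $U_m$ be the set of midpoints of those segments of length $1/m$ in $X$ on which some $y\in Y$ vanishes. This set is compact. By Lemma~\ref{lemglue}, it suffices to consider $(X',Y)$, where $X'$ is either some $U_m$ or a compact set disjoint from all of them.

In the first case, any $y$ vanishing at the midpoint $x$ of a segment in $X$ vanishes on the whole segment. Hence the linear span of the segment in the definition of $U_m$ is determined by $x$. Let $\Pi(x)$ be the orthogonal projector onto this span. The map $\Pi$ has a closed graph, so it is continuous. In the second case, each $y$ has at most two zeros in $X'$, and we let $\Pi(x)$ be the projector onto $\R x$. In both cases $\Pi(x)x=x$, the map $\Pi$ takes at most two values on the zeros of any $y$, and these values annihilate $y$.

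Cut the space of $5\times5$ matrices into half-open cubes of side $\delta$, and take their preimages under $\Pi$ as the cells of $X'$. Let $y$ list the cells whose closed cubes contain $\Pi(x)$ for some zero $x$ of $y$. There are $O(1)$ such cells, and on them $\ip xy=\ip{x}{\Pi(x)y}=O(\delta)$. On the other cells, $\ip xy$ is bounded away from zero. The same list has both properties in a neighbourhood of $y$. By compactness of $Y$, we get a list system with parameters $(O(\delta^{-25}),O(1),O(\delta))$ in which only the vectors $y$ have lists.

Claim~\ref{clalist} now gives a protocol of $O(\log\log(1/\delta))$ bits with layers of height $O(\delta)$. Their quality tends to infinity as $\delta\to0$.
\end{proof}

The vectors with more zeros lie on countably many curves. This is a version of the classical description of singular points of convex functions~\cite{AK,Zaj}, and we prove the form that we need. A \textit{deviation} of a curve $x(t)$ is a vector
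$$(1-\lambda)x(t)+\lambda x(t')-x\big((1-\lambda)t+\lambda t'\big),\qquad0\leqslant\lambda\leqslant1.$$
A \textit{curve pair} is a pair formed by Lipschitz curves $x(t)$ and $y(s)$, defined on compact intervals $I$ and $J$, with the following properties. There are a basis $e_0,e_1,u_0,u_1,u_2$ of $\R^5$, a vector $p$ and a constant $C>0$ such that
\begin{itemize}
\item[(a)] $x(t)\in e_0+te_1+W$, where $W=\operatorname{span}(u_0,u_1,u_2)$;
\item[(b)] $\ip{u_0}{y(s)}=1$ and $\ip{u_1}{y(s)}=s$;
\item[(c)] $|e|\leqslant C\ip ep$ for every deviation $e$ of $x$, and $|e|\leqslant C\ip{u_2}{e}$ for every deviation $e$ of $y$.
\end{itemize}

\begin{claim}\label{clacurves}
If every curve pair is good, then every compact pair is good. The same holds for weakly good pairs.
\end{claim}

\begin{proof}
The zero vector causes no difficulty. The remaining vectors are covered by countably many compact pieces, each of which can be rescaled into an affine hyperplane missing the origin. Using Lemma~\ref{lemglue} and passing to convex hulls, we may assume that $X$ and $Y$ are convex and lie in such hyperplanes.

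Let $X_m$ be the compact set of those $x$ that have three zeros with Gram determinant at least $1/m$, and define $Y_m$ similarly. By Claim~\ref{claseg} and two applications of Lemma~\ref{lemglue}, it suffices to treat the pairs $(X_m,Y_{m'})$. The quadruples formed by a vector of $X_m$ and three such zeros make up a compact set, and the same is true for $Y_{m'}$. By the Lebesgue number lemma and Lemma~\ref{lemglue}, it is enough to prove the following local statement.

Let $x_0$ have independent zeros $y_1,y_2,y_3$, and let $y_0$ have independent zeros $x_1,x_2,x_3$. Let $X'\subset X$ be a compact set of vectors $\rho$-close to $x_0$, each having three zeros $\rho$-close to $y_1,y_2,y_3$. Let $Y'\subset Y$ satisfy the symmetric condition. Then, for small $\rho$, a rescaling of $(X',Y')$ is contained in a curve pair.

Let $G$ be the two-dimensional orthogonal complement of $y_1,y_2,y_3$. Choose a basis $e_0,e_1$ of $G$ with $e_0=x_0$, and put $p=y_1+y_2+y_3$. Choose $u_2\notin G$ among the combinations of $x_1,x_2,x_3$ with positive coefficients. The three-dimensional spaces $G+\R u_2$ and $\operatorname{span}(x_1,x_2,x_3)$ have a common complement. The vector $y_0$ is not orthogonal to it, so it has a basis $u_0,u_1$ with $\ip{u_0}{y_0}>0$. Rescale $X'$ so that the $e_0$-coordinates equal one, and rescale $Y'$ so that $\ip{u_0}{y}=1$. The parameters $t$ and $s$ are then defined by (a) and (b).

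Since $W\cap G=0$, there is $c_0>0$ such that $\max_i|\ip{w}{y_i}|\geqslant c_0|w|$ for $w\in W$. Take $x,x'\in X'$ and write $x'-x=(t'-t)e_1+w$ with $w\in W$. The zeros of $x$ are nonnegative on $x'-x$, and those of $x'$ are nonpositive on it. Therefore
$$|\ip{w}{y_i}|=|\ip{x'-x}{y_i}|\leqslant\rho|x'-x|\qquad(i=1,2,3).$$
For small $\rho$ we get $|w|\leqslant|x'-x|/2$, so $x$ is a Lipschitz function of $t$.

A deviation $e$ formed by three points of $X'$ belongs to $W$, and the zeros of the middle point are nonnegative on it. Thus $\ip{e}{y_i}\geqslant-\rho|e|$ for all $i$, which gives $\ip ep\geqslant(c_0-2\rho)|e|$. Now extend $x(t)$ linearly across the gaps of its domain. Any deviation of the extended curve is a deviation of a polygonal line through at most six points of $X'$. It is therefore a nonnegative combination of the deviations at consecutive triples of vertices of this line, and (c) follows for $x$.

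The argument for $y$ is the same, with the orthogonal complement of $u_0,u_1$ in place of $W$ and with $u_2$ in place of $p$. The added points are convex combinations of the old ones, so the entries remain nonnegative.
\end{proof}

We fix a curve pair and a number $\theta\in(0,1)$. From now on, the implied constants may depend on them, and $\delta>0$ is sufficiently small. We write $M(t,s)=\ip{x(t)}{y(s)}$, and we say that $t$ and $s$ \textit{touch} if $M(t,s)\leqslant\delta^6$.

By (c), the Lipschitz functions $f(t)=\ip{x(t)}{p}$ and $g(s)=\ip{u_2}{y(s)}$ are convex. The \textit{bend} of a subinterval of $I$ is the largest vertical distance between the graph of $f$ and its chord over this subinterval. For subintervals of $J$ we use $g$. The bend is monotone under inclusion and at most a constant times the length. The difference between a chord and the function is concave, so we have the following property.
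\begin{itemize}
\item[$(*)$] If two adjacent intervals have bend at least $\beta$, then at their common endpoint the graph is at least $\beta$ below the chord over their union.
\end{itemize}

Cut $I$ and $J$, from left to right, into \textit{arcs} of bend $\delta$; the last arc of each interval may have a smaller bend. Arcs of bend $\delta$ are called \textit{full}. They have length $\Omega(\delta)$, so there are $O(1/\delta)$ arcs. Next, cut an arc of length $\ell$ into cells by the points at distances $2^{-j}\ell$ from its ends, where $1\leqslant j\leqslant\lceil\log(1/\delta)\rceil$. By (c), the function $M(\cdot,s)$ differs by $O(\delta)$ on each arc from a bounded nonnegative affine function. Hence
\begin{equation}\label{eqcell}
M(t',s)\leqslant2M(t,s)+O(\delta)\qquad\text{if $t$ and $t'$ share a cell,}
\end{equation}
and the same holds in the second variable.

Put
$$K=2\lceil2/\theta\rceil+1,\qquad\eta=\delta^{\theta/K},\qquad r=\lceil4K/\theta\rceil,$$
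so that $\eta^5\geqslant\delta$ and $\eta^r\leqslant\delta^4$. Let $s_0<\ldots<s_K$ be points of $J$, and let $\ell$ and $D$ be the length and the bend of $[s_0,s_K]$. We call these points a \textit{frame} if $D\geqslant\delta$ and each $[s_{a-1},s_a]$ has length at least $\eta\ell$ and bend at least $\eta D$. The \textit{type} of the frame consists of $\rho=2^{\lfloor\log\ell\rfloor}$ and the integers $\lfloor s_a/(\eta^6\rho)\rfloor$. The number of types of the frames containing a given point is
\begin{equation}\label{eqtypes}
O\big(\eta^{-6(K+1)}\log(1/\delta)\big)=O(\delta^{-8\theta}).
\end{equation}

For $w\in W$ we put $\varphi_w(s)=\ip{w}{y(s)}$. By (b), this is a linear combination of $1$, $s$ and $g(s)$. The key point is that only one nonlinear function occurs here.

\begin{claim}\label{claframe}
Fix a frame, and let $\|w\|$ be the maximum of $|\varphi_w|$ on $[s_0,s_K]$.
\begin{itemize}
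\item[(1)] We have $\|w\|=O(|w|)$ and $|w|=O(\delta^{-2}\|w\|)$.
\item[(2)] If $s_0',\ldots,s_K'$ is a frame of the same type and $0<a<K$, then $|\varphi_w(s_a')-\varphi_w(s_a)|\leqslant4\eta^5\|w\|$.
\item[(3)] Let $i<j\leqslant K-2$ be odd indices. If $\varphi_w(s_a)\geqslant-\mu$ for all $0<a<K$, and if $\varphi_w(s_i),\varphi_w(s_j)\leqslant\mu$, then $\|w\|\leqslant11\mu/\eta^3$.
\end{itemize}
\end{claim}

\begin{proof}
Write $w=\alpha u_0+\beta u_1+\gamma u_2$, so that $\varphi_w(s)=\alpha+\beta s+\gamma g(s)$. Comparing $\varphi_w$ with its chord, we get $|\gamma|D\leqslant2\|w\|$. Thus $\alpha+\beta s$ is $O(\|w\|/\delta)$ on an interval of length $\Omega(\delta)$, and (1) follows.

The function $\varphi_w$ is convex or concave. At distance at least $\eta\ell/2$ from the ends of $[s_0,s_K]$, its slope is therefore at most $4\|w\|/(\eta\ell)$ in absolute value. Since $|s_a'-s_a|\leqslant\eta^6\ell$, we get (2).

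For (3), subtract from $g$ the affine function that agrees with it at $s_i$ and $s_j$, and call the result $g_0$. Then $\varphi_w=\lambda+\gamma g_0$ with an affine function $\lambda$. On $[s_0,s_K]$ we have $|\lambda|\leqslant2\mu/\eta$ and $|g_0|\leqslant3D/\eta$. Property $(*)$ gives $g_0(s_{i+1})\leqslant-\eta D$. On $[s_j,s_{j+1}]$, the function $g_0$ is nondecreasing and starts from zero, so $g_0(s_{j+1})$ is at least the bend of this interval, which is at least $\eta D$. We use $\varphi_w\geqslant-\mu$ at $s_{i+1}$ if $\gamma\geqslant0$ and at $s_{j+1}$ otherwise. In either case $|\gamma|\eta D\leqslant3\mu/\eta$. Hence $\|w\|\leqslant2\mu/\eta+9\mu/\eta^3$.
\end{proof}

We say that $t$ \textit{carries} a type if it touches all points of some frame of this type. The next claim forbids a long alternation.

\begin{claim}\label{claalt}
Let $s_0,\ldots,s_K$ be a frame, and let $i<j\leqslant K-2$ be odd indices. There is no monotone sequence $t,t_1,\ldots,t_{2r+2}$ in $I$, with a full arc between any two consecutive terms, such that
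\begin{itemize}
\item[(1)] $t$ touches both $s_i$ and $s_j$;
\item[(2)] $t_l$ touches $s_i$ for odd $l$, and it touches $s_j$ for even $l$;
\item[(3)] every $t_l$ carries the type of the frame.
\end{itemize}
\end{claim}

\begin{proof}
Assume that such a sequence exists, and define
$$v_l=\frac{x(t_l)-x(t)}{|t_l-t|},\qquad w_l=v_{l+1}-v_l.$$
The vectors $w_1,\ldots,w_{2r+1}$ are bounded, and they lie in $W$ by (a). The deviation of $x$ at the triple $t,t_l,t_{l+1}$ equals $|t_l-t|\,w_l$. Its inner product with $p$ is at least $\delta$ by $(*)$, so Claim~\ref{claframe}(1) gives
\begin{equation}\label{eqlow}
\|w_l\|=\Omega(\delta^3).
\end{equation}

The point $t_l$ touches all points $s_a'$ of a frame of the given type. Since $M$ is nonnegative at $t$ and $t_{l+1}$, and since $|t_l-t|=\Omega(\delta)$, we have $\varphi_{w_l}(s_a')\geqslant-O(\delta^5)$. By~\eqref{eqlow}, an error $O(\delta^5)$ is less than $\eta^5\|w_l\|$. Claim~\ref{claframe}(2) now yields
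\begin{equation}\label{eqpos}
\varphi_{w_l}(s_a)\geqslant-5\eta^5\|w_l\|\qquad(0<a<K).
\end{equation}

Let $2\leqslant l\leqslant2r$, and put $\nu=\max(\|w_{l-1}\|,\|w_l\|,\|w_{l+1}\|)$. One of $s_i,s_j$ touches all of $t,t_{l-1},t_{l+1}$. At this point we have $\varphi_{w_{l-1}}+\varphi_{w_l}=O(\delta^5)$, because $w_{l-1}+w_l=v_{l+1}-v_{l-1}$. Similarly, $\varphi_{w_l}+\varphi_{w_{l+1}}=O(\delta^5)$ at the other point. Applying~\eqref{eqpos} to $w_{l-1}$ and $w_{l+1}$, we see that $\varphi_{w_l}\leqslant6\eta^5\nu$ at both $s_i$ and $s_j$. By Claim~\ref{claframe}(3),
$$\|w_l\|\leqslant66\eta^2\nu\leqslant\eta\max(\|w_{l-1}\|,\|w_l\|,\|w_{l+1}\|).$$
Using this inequality $r$ times, we obtain $\|w_{r+1}\|=O(\eta^r)=O(\delta^4)$. This contradicts~\eqref{eqlow}.
\end{proof}

\begin{claim}\label{clasystem}
The cells defined above admit a list system with parameters $(\delta^{-2},\delta^{-11\theta},O(\delta))$. Every listed cell contains a point touching the owner of the list.
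\end{claim}

\begin{proof}
Put $L=\lceil2\log(1/\delta)\rceil$, and place the arcs of $I$, in their order, at leaves of a complete binary tree of depth $L$. Let $S$ be a set of arcs. A level is \textit{branching} for an arc of $S$ if, at this level, the sibling of the node on the path to the arc has an arc of $S$ in its subtree. Call an arc of $S$ \textit{poor} if it has at most $\theta L$ branching levels. A random descent in the tree spanned by $S$ reaches any poor arc with probability at least $2^{-\theta L}$. Thus $S$ has $O(\delta^{-2\theta})$ poor arcs.

For $s\in J$ and a type $F$, let $S(s,F)$ be the set of arcs containing a point that touches $s$ and carries $F$. We say that $s$ \textit{selects} all poor arcs of $S(s,F)$, for all types $F$ of frames containing $s$. By~\eqref{eqtypes}, it selects $O(\delta^{-10\theta})$ arcs. The list of $s$ consists of those cells of these arcs that contain a point touching $s$.

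Now fix $t\in I$. Let $\Sigma$ be the set of those $s$ that touch $t$ but do not select the arc of $t$. The list of $t$ consists of the cells meeting $\Sigma$. All touching pairs are then listed, so the unlisted entries exceed $\delta^6$. The listed entries are $O(\delta)$ by~\eqref{eqcell}. It remains to show that $\Sigma$ meets at most $2K^r$ arcs.

Suppose otherwise, and choose $K^r+1$ points of $\Sigma$ with a full arc between any two consecutive ones. Divide the interval they span into $K$ subintervals with equally many gaps. If the product of length and bend of one of these is less than $\eta$ times the product for the whole interval, pass to this subinterval and repeat. The product for a single gap is $\Omega(\delta^2)$, whereas $\eta^r\leqslant\delta^4$, so the process stops after fewer than $r$ steps. The division points of the last interval form a frame $s_0,\ldots,s_K$ in $\Sigma$. Let $F$ be its type.

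The point $t$ carries $F$, so its arc belongs to every $S(s_i,F)$, and it is poor in none of them. There are $\lceil2/\theta\rceil$ odd indices $i\leqslant K-2$, and the corresponding sets of branching levels have total size greater than $2L$. By the Bonferroni inequality, two of them, say those for $i<j$, have at least $L/K^2$ levels in common. For at least half of these levels, the siblings lie on the same side of $t$.

Number these siblings outwards from $t$. There are at least $4r+4$ of them, since $\delta$ is small. They correspond to disjoint intervals of arcs, and each of them meets both $S(s_i,F)$ and $S(s_j,F)$. In the sibling number $2l$, choose a point $t_l$ that carries $F$ and touches $s_i$ or $s_j$, according as $l$ is odd or even. The siblings with odd numbers provide full arcs between consecutive terms of $t,t_1,\ldots,t_{2r+2}$. This contradicts Claim~\ref{claalt}.
\end{proof}

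\begin{claim}\label{claweak}
Every compact pair is weakly good for every $\eps\in(0,1)$.
\end{claim}

\begin{proof}
For a curve pair, Claims~\ref{clasystem} and~\ref{clalist} give at most $2\delta^{-11\theta}$ layers of height $O(\delta)$, outside which the entries are bounded away from zero. Index them by words of equal length. If $11\theta<\eps$, the quality of this scheme tends to infinity as $\delta\to0$. It remains to apply Claim~\ref{clacurves}.
\end{proof}

The system in Claim~\ref{clasystem} has lists on both sides, so fingerprinting alone leaves two layers in a rectangle. We use the weak result to replace them by one.

\begin{claim}\label{clastrong}
Every compact pair is good for every $\eps\in(0,1)$.
\end{claim}

\begin{proof}
By Claim~\ref{clacurves}, we only need to consider a curve pair. Choose a point in each cell, and form the matrix of the entries at these points. If two cells contain touching points, then their entry is $O(\delta)$ by~\eqref{eqcell}. Claim~\ref{claweak} allows us to apply Lemma~\ref{lemweak}, with $\theta$ in place of $\eps$, to a constant multiple of this matrix. We get $O(\delta^{-\theta})$ layers covering all such pairs of cells. When the chosen points are replaced by their cells, these layers still have height $O(\delta)$, again by~\eqref{eqcell}. We call them the \textit{auxiliary} layers.

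In each auxiliary layer, label every cell by the number of its block. Use one extra label for the remaining cells of $I$ and another one for the remaining cells of $J$. The labels have $O(\log(1/\delta))$ binary digits.

The players run the protocol of Claim~\ref{clalist} for the system of Claim~\ref{clasystem}, and they announce whether they have candidates. If at most one of them does, then one layer of height $O(\delta)$ covers the listed entries. Otherwise, let the holder of $t$ have cell $i$ and candidate $j$, and let the holder of $s$ have cell $j'$ and candidate $i'$. Their entry is listed only if $i=i'$ or $j=j'$.

The first player announces an auxiliary layer in which $i$ and $j$ have equal labels. The second player says whether $i'$ and $j'$ have equal labels in this layer. If they do, then either equality $i=i'$ or $j=j'$ implies that $i$ and $j'$ have equal labels. So the announced layer, restricted to the current rectangle, covers all its listed entries.

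If they do not, the second player names a digit in which the labels of $i'$ and $j'$ differ and gives its value for $i'$. The first player gives the same digit of the common label of $i$ and $j$. This excludes one of the two equalities throughout the resulting rectangle, and the other one defines a layer of height $O(\delta)$.

The protocol uses at most $(C_0\theta+o(1))\log(1/\delta)$ bits, where $C_0$ is an absolute constant. If $C_0\theta<\eps$, then the quality of this deterministic scheme tends to infinity as $\delta\to0$.
\end{proof}

Claim~\ref{clastrong} and Proposition~\ref{propred} prove Theorem~\ref{thrmat}, and with it Theorem~\ref{thrpoly} and Corollary~\ref{corappr}. We do not obtain the full four-dimensional case of the conjecture in~\cite{KSZ}. Our bound has the extra factor $R^\eps$, the compactness argument gives no estimate for the constant $C$, and arbitrary real coordinates are covered only in the approximate sense of Corollary~\ref{corappr}. An exact result for all real coordinates would require a recursion whose cost depends on the number of rows rather than on the range of the entries. In higher dimensions, the vectors with many zeros need not lie on curves, so Section~\ref{secpr} does not apply.

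\begin{thebibliography}{99}

\bibitem{AK} R. D. Anderson, V. L. Klee, Convex functions and upper semi-continuous collections, \textit{Duke Math. J.} 19 (1952) 349--357.

\bibitem{BN} A. Ben-Tal, A. Nemirovski, On polyhedral approximations of the second-order cone, \textit{Math. Oper. Res.} 26 (2001) 193--205.

\bibitem{BHKL} A. E. Black, C. Hertrich, S. Kober, G. Loho, Two linear programs are better than one, preprint (2026), arXiv:2610.15909.

\bibitem{FRT} S. Fiorini, T. Rothvo{\ss}, H. R. Tiwary, Extended formulations for polygons, \textit{Discrete Comput. Geom.} 48 (2012) 658--668.

\bibitem{HHH} L. Hambardzumyan, H. Hatami, P. Hatami, Dimension-free bounds and structural results in communication complexity, \textit{Israel J. Math.} 253 (2023) 555--616.

\bibitem{KN} E. Kushilevitz, N. Nisan, \textit{Communication Complexity}, Cambridge University Press, 1997.

\bibitem{KSZ} M. Kwan, L. Sauermann, Y. Zhao, Extension complexity of low-dimensional polytopes, \textit{Trans. Amer. Math. Soc.} 375 (2022) 4209--4250.

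\bibitem{Pad} A. Padrol, Extension complexity of polytopes with few vertices or facets, \textit{SIAM J. Discrete Math.} 30 (2016) 2162--2176.

\bibitem{ShEDM} Y. Shitov, Euclidean distance matrices and separations in communication complexity theory, \textit{Discrete Comput. Geom.} 61 (2019) 653--660.

\bibitem{ShSub} Y. Shitov, Sublinear extensions of polygons, arXiv:1412.0728.

\bibitem{Yan} M. Yannakakis, Expressing combinatorial optimization problems by linear programs, \textit{J. Comput. System Sci.} 43 (1991) 441--466.

\bibitem{Zaj} L. Zaj\'{\i}\v{c}ek, On the differentiation of convex functions in finite and infinite dimensional spaces, \textit{Czechoslovak Math. J.} 29 (1979) 340--348.

\end{thebibliography}

\end{document}
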